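\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\declaretheorem[name=Main Theorem]{mtheorem}
\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Fact,sibling=theorem]{fact}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\declaretheorem[name=Remark,sibling=theorem,style=definition]{remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\srDomSet}{$(\sigma,\rho)$-\textsc{DomSet}}
\newcommand{\AllOff}{\textsc{AllOff}}
\newcommand{\ReflAllOff}{\textsc{Reflexive-AllOff}}

\title{Residue Domination via Symmetric Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
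\maketitle

\begin{abstract}
A $(\sigma,\rho)$-set of a graph is a vertex set $S$ such that the number of neighbors in $S$ lies in $\sigma$ for the vertices of $S$, and in $\rho$ for all other vertices. For residue classes $\sigma$ and $\rho$ modulo $m\ge2$, Greilhuber, Schepper, and Wellnitz [STACS 2025] determined the possible sizes of such sets in time $m^{\tw}\cdot n^{\Oh(1)}$ on graphs of treewidth $\tw$, and proved matching lower bounds under SETH.

We give short, self-contained proofs of these results. The $(\sigma,\rho)$-sets are the $0/1$ solutions of a symmetric linear system modulo $m$. Our algorithm is a plain dynamic program whose join is an entrywise product. The kernel of the system restricts one index of each table to a coset of a subgroup, and makes the other index matter only modulo the same subgroup. The bound $m^{\tw}$ then follows from Lagrange's theorem. The algorithm also counts the solutions of each size. For the lower bound, one construction covers all hard pairs $(\sigma,\rho)$ without a case distinction.
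\end{abstract}

\section{Introduction}

Many familiar graph problems, among them Independent Set, Dominating Set, and Perfect Code, ask for a vertex set that gives every vertex a permitted number of selected neighbors. Telle and Proskurowski~\cite{Telle,TP} described such problems by two sets $\sigma,\rho\subseteq\ZZ_{\ge0}$. A set $S\subseteq V(G)$ is a \emph{$(\sigma,\rho)$-set} of a graph $G$ if $|N(v)\cap S|\in\sigma$ for all $v\in S$ and $|N(v)\cap S|\in\rho$ for all $v\notin S$. The problem \srDomSet{} asks whether such a set exists.

On graphs of treewidth $\tw$, one would like to know the least constant $c$ that admits running time $c^{\tw}\cdot|G|^{\Oh(1)}$. Since the work of Lokshtanov, Marx, and Saurabh~\cite{LMS}, optimality is usually measured against the Strong Exponential-Time Hypothesis (SETH). For finite and cofinite sets, algorithms were given by van Rooij, Bodlaender, and Rossmanith~\cite{RBR} and by van Rooij~\cite{Rooij}. Focke et al.~\cite{FockeI,FockeII} improved them for infinitely many pairs and proved matching lower bounds.

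\subparagraph*{Residue Classes.}
We consider $\sigma=\{a,a+m,\dots\}$ and $\rho=\{b,b+m,\dots\}$ with $m\ge2$ and $0\le a,b<m$. Gassner and Hatzl~\cite{GH} gave an algorithm for $m=2$, and Chapelle~\cite{Chapelle} gave one for all ultimately periodic sets. The optimal base was found by Greilhuber, Schepper, and Wellnitz~\cite{GSW}. We reprove their three main theorems. We state the first one for counting; the original asks, for every $s$, whether the count is nonzero.

\begin{restatable}{mtheorem}{thmUpper}\label{thm:upper}
Fix residue classes $\sigma,\rho$ modulo $m\ge2$. Given a graph $G$ and a tree decomposition of width $\tw$, the numbers of $(\sigma,\rho)$-sets of all sizes $s$ can be computed in time $m^{\tw}\cdot|G|^{\Oh(1)}$.
\end{restatable}

If $b=0$, the empty set is a solution. If $m=2$, Gaussian elimination decides whether a solution exists. As in~\cite{GSW}, the remaining pairs, those with $m\ge3$ and $b\ne0$, are called \emph{difficult}.

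\begin{restatable}{mtheorem}{thmLower}\label{thm:lower}
Fix a difficult pair $(\sigma,\rho)$ modulo $m$ and $\eps>0$. If \srDomSet{} can be solved in time $(m-\eps)^{\pw}\cdot|G|^{\Oh(1)}$ on graphs given with a path decomposition of width $\pw$, then SETH fails.
\end{restatable}

\subparagraph*{Our Contribution.}
The theorems are due to~\cite{GSW}; our contribution is their proofs. We know of no other proof than the original one, which is also the source cited in recent work on odd domination~\cite{Kokai}.

The algorithm of~\cite{GSW} bounds the size of \emph{sparse languages} using $\sigma$-defining sets and witness vectors. At each join it compresses the states, runs a fast convolution over a suitable prime field, and decompresses the result using remainder vectors. We need none of these steps. Instead we use one textbook fact: linear congruences can be solved in polynomial time. The complete proof is Section~\ref{sec:upper}.

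The original proof of Main Theorem~\ref{thm:lower} imports the managers and the reduction between relations from~\cite{FockeII}, and then builds gadgets for four cases of $(\sigma,\rho)$. We import no gadget lemmas and treat all difficult pairs at once.

\subparagraph*{Our Techniques.}
The base $m$ comes from the symmetry of the adjacency matrix. In~\cite{FockeI,GSW}, this symmetry appears as a double count of the edges between two partial solutions. We apply it to a partial solution and a \emph{kernel vector of the whole system}. Kernel vectors form a group and can be computed, which is why the bookkeeping disappears.

Several ingredients are known. Fourier transforms were used for joins in~\cite{Rooij}. Running an entire dynamic program in a transformed domain is an idea of Lokshtanov and Nederlof~\cite{LN}, which F\"urer and Yu~\cite{FY} applied to tree decompositions. Discarding states that extend to no codeword, and merging equivalent states, are the dual operations behind minimal realizations of linear codes~\cite{FG}. Related linear algebra on decompositions has recently been used for decoding~\cite{CP} and for minrank~\cite{PW}.

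For the lower bound we keep the plan of~\cite{GSW}. We start from the constraint satisfaction problem of Lampis~\cite{Lampis}, pass through an intermediate problem, and let each unselected vertex of a separator carry one residue. Using one selector per accepted tuple is standard, see~\cite{CM,FockeII}, and our \emph{switch} is an explicit provider in the sense of~\cite[Lemma~5.2]{FockeII}. The savings come from taking linear equations as the intermediate problem, and from a six-vertex \emph{tester} that works for every $\sigma$ and $\rho$.

\subparagraph*{Parity Domination.}
For $m=2$ and $b=1$ we obtain two versions of the game Lights Out. In \ReflAllOff{} ($a=0$), every closed neighborhood must contain an odd number of selected vertices. In \AllOff{} ($a=1$), every open neighborhood must. Here the hardness lies in the size of the solution.

\begin{restatable}{mtheorem}{thmLights}\label{thm:lights}
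Fix $\eps>0$ and one of \ReflAllOff{} and \AllOff. Suppose that, given a graph $G$, a path decomposition of width $\pw$, and an integer $s$, one can decide in time $(2-\eps)^{\pw}\cdot|G|^{\Oh(1)}$ whether there is a solution of size at most $s$. Then SETH fails. The same holds for size exactly~$s$.
\end{restatable}

The original proof of this theorem, based on Sutner~\cite{Sutner}, is already elementary. We use the same idea and merely handle both problems together.

Perles and Weinstein~\cite{PW} mention a recently claimed refutation of SETH. We have not examined that claim, and no proof here depends on it. Our lower bounds are unconditional reductions, and they also apply under a weaker hypothesis (Remark~\ref{rem:pwseth}).

\subparagraph*{Further Directions.}
Our argument needs the condition at each vertex to be a single linear equation. It therefore does not settle two cases left open in~\cite{GSW}: classes with different moduli, and unions of residue classes.

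\section{Technical Overview}

\subsection{Upper Bounds}

Let $A$ be the adjacency matrix of $G$, and let $x$ be the indicator vector of $S$. The condition at a vertex $v$ is $(Ax)_v\equiv a x_v+b(1-x_v)\pmod m$. Hence $S$ is a $(\sigma,\rho)$-set if and only if
\begin{equation}\label{eq:system}
 Mx=b\cdot\mathbf 1\quad\text{over }\ZZ_m,\qquad\text{where } M=A+(b-a)I .
\end{equation}
The usual table for a bag $B$ is indexed by a selection $x\in\{0,1\}^B$ and by the neighbor counts modulo $m$. We replace the counts by their Fourier variable $y\in\ZZ_m^B$, so that the join becomes a product. There are still $(2m)^{|B|}$ entries.

Let $K_B$ be the projection of the kernel of $M$ to $B$. Only those $x$ matter that extend to a solution of~\eqref{eq:system} over $\ZZ_m$, and they lie in one coset of $K_B$. As $M$ is symmetric, adding an element of $K_B$ to $y$ only multiplies the entry by a known root of unity. So we store at most
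\[
 |K_B|\cdot|\ZZ_m^B/K_B|=m^{|B|}
\]
entries.

\subsection{Lower Bounds}

A constraint satisfaction instance asks us to pick one accepted tuple per constraint, such that consecutive occurrences of each variable agree. Over the domain $\ZZ_m$, each agreement is one linear equation in the selectors of the tuples. With $n$ variables, about $n$ such equations are open at any point in the list of constraints (Section~\ref{sec:equations}). We then represent each equation by a single vertex that is forced to be unselected (Section~\ref{sec:realizing}). For $m=2$, the bound on the solution size does the forcing (Section~\ref{sec:lights}).

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $|G|=|V(G)|$. The numbers $m,a,b$ are constants, and $\equiv$ denotes congruence modulo $m$. We regard $\{0,1\}$ as a subset of $\ZZ_m$ and write $|x|$ for the number of ones in a $0/1$ vector $x$. Restrictions of vectors and matrices to index sets are written $x_U$ and $M_{UW}$. Let $\omega$ be a primitive complex $m$-th root of unity. For $d\in\ZZ_m$, the average $\frac1m\sum_{j\in\ZZ_m}\omega^{jd}$ is $1$ if $d=0$, and $0$ otherwise.

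\begin{fact}[Kannan and Bachem~\cite{KB}]\label{fact:linear}
Given a system of linear equations over $\ZZ_m$, one can find a solution, or report that there is none, in polynomial time.
\end{fact}

This is the algorithm for linear systems over the integers, applied to $Px+mx'=c$. In particular, $m$ need not be prime.

In polynomial time, any tree decomposition can be made \emph{nice} without increasing its width~\cite[Lemma~7.4]{Cygan}. Then the tree is rooted and of polynomial size, and the root and the leaves have empty bags. Every inner node either has one child and \emph{introduces} or \emph{forgets} one vertex, or is a \emph{join} of two children with the same bag as its own. For a node $t$, let $B_t$ be its bag, let $V_t$ be the union of the bags in its subtree, and put $F_t=V_t\setminus B_t$. We use three standard properties.
\begin{itemize}
\item All neighbors of a vertex in $F_t$ lie in $V_t$.
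\item A vertex introduced at $t$ has no neighbor in $F_t$.
\item At a join of $t_1$ and $t_2$, the sets $F_{t_1}$ and $F_{t_2}$ partition $F_t$, and no edge runs between them.
\end{itemize}

SETH~\cite{IP} states that there is no $\delta>0$ such that, for every $k$, the problem $k$-SAT with $N$ variables can be solved in time $(2-\delta)^N\cdot N^{\Oh(1)}$. In all lower bounds we may assume $\eps<1$.

\section{Upper Bound}\label{sec:upper}

We prove the following more general statement.

\begin{theorem}\label{thm:symmetric}
Let $G=(V,E)$ be given with a tree decomposition of width $\tw$. Let $\beta\in\ZZ_m^V$, and let $M\in\ZZ_m^{V\times V}$ be symmetric with $M_{uv}=0$ for all distinct non-adjacent $u,v$. Then the polynomial
\[
 Z=\sum_{x\in\{0,1\}^V,\ Mx=\beta} z^{|x|}
\]
can be computed in time $m^{\tw}\cdot|G|^{\Oh(1)}$.
\end{theorem}

We assume that the decomposition is nice. When the node $t$ is clear, we write $B=B_t$ and $F=F_t$.

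\subsection{The Tables}

\begin{definition}[Partial Solutions and Tables]
A vector $x\in\{0,1\}^B$ is \emph{admissible} if $x=x^*_B$ for some $x^*\in\ZZ_m^V$ with $Mx^*=\beta$. A \emph{partial solution} at $t$ is a vector $\xi\in\{0,1\}^{V_t}$ that satisfies
\begin{equation}\label{eq:partial}
 M_{FF}\,\xi_F+M_{FB}\,\xi_B=\beta_F
\end{equation}
and is admissible on every bag in the subtree of $t$, including $B$. For $x\in\{0,1\}^B$ and $y\in\ZZ_m^B$, we set
\[
 T_t(x,y)=\sum_{\xi} z^{|\xi_F|}\,\omega^{\,y^\top M_{BF}\,\xi_F},
\]
where $\xi$ ranges over the partial solutions at $t$ with $\xi_B=x$.
\end{definition}

A $0/1$ solution of the whole system is admissible on every bag. Hence the only entry of the table at the root is $Z$.

\begin{lemma}\label{lem:recurrence}
If $x$ is not admissible, then $T_t(x,y)=0$. If $x$ is admissible, the following holds.
\begin{description}
\item[Leaf Node.] $T_t(x,y)=1$.
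\item[Introduce Node.] With child $t'$, we have $T_t(x,y)=T_{t'}(x_{B_{t'}},y_{B_{t'}})$.
\item[Join Node.] With children $t_1,t_2$, we have $T_t(x,y)=T_{t_1}(x,y)\cdot T_{t_2}(x,y)$.
\item[Forget Node.] With child $t'$ and forgotten vertex $v$, we have
\[
 T_t(x,y)=\frac1m\sum_{i\in\{0,1\}}\sum_{j\in\ZZ_m}
 z^i\,\omega^{\,i\,y^\top M_{Bv}+j\,(M_{vB}\,x+M_{vv}\,i-\beta_v)}\;
 T_{t'}\bigl((x,i),(y,j)\bigr),
\]
where $i$ and $j$ are the coordinates at $v$.
\end{description}
\end{lemma}

\begin{proof}
The first claim and the leaf case hold by definition. An introduced vertex has no neighbor in $F$, so its coordinates in $x$ and $y$ affect neither~\eqref{eq:partial} nor the summands. At a join, there are no edges between $F_{t_1}$ and $F_{t_2}$. So the partial solutions extending $x$ correspond to pairs of partial solutions of the children extending $x$, and both exponents add.

At a forget node, we have $V_t=V_{t'}$ and $F=F_{t'}\cup\{v\}$. The partial solutions at $t$ extending $x$ are those partial solutions $\xi$ at $t'$ that extend $x$ and for which $d(\xi)=M_{vV_t}\,\xi-\beta_v$ is zero. Expand $T_{t'}$ on the right-hand side. A partial solution $\xi$ at $t'$ extending $x$ occurs only for $i=\xi_v$, and its total contribution is
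\[
 z^{|\xi_F|}\,\omega^{\,y^\top M_{BF}\,\xi_F}\cdot\frac1m\sum_{j\in\ZZ_m}\omega^{\,j\,d(\xi)} .
\]
The last factor is $1$ if $d(\xi)=0$, and $0$ otherwise.
\end{proof}

\subsection{Bounding the Number of Entries}

Let $K=\{k\in\ZZ_m^V\mid Mk=0\}$, and let $K_B=\{k_B\mid k\in K\}$, which is a subgroup of $\ZZ_m^B$. The next lemma is the only place where the symmetry of $M$ is needed.

\begin{lemma}\label{lem:shift}
For all $x\in\{0,1\}^B$, $y\in\ZZ_m^B$, and $k\in K$, we have
\[
 T_t(x,y+k_B)=\omega^{\,k_F^\top(M_{FB}\,x-\beta_F)}\;T_t(x,y).
\]
\end{lemma}

\begin{proof}
All neighbors of $F$ lie in $F\cup B$, so $Mk=0$ gives $M_{FB}k_B=-M_{FF}k_F$. We transpose this identity and apply~\eqref{eq:partial}. For every partial solution $\xi$ with $\xi_B=x$, we obtain
\[
 k_B^\top M_{BF}\,\xi_F=-k_F^\top M_{FF}\,\xi_F=k_F^\top(M_{FB}\,x-\beta_F).
\]
So all summands of $T_t(x,y)$ are multiplied by the same factor.
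\end{proof}

Order the vertices, and call $y\in\ZZ_m^B$ \emph{canonical} if it is the lexicographically first vector of $y+K_B$.

\begin{lemma}\label{lem:count}
There are at most $m^{|B|}$ pairs $(x,y)$ with $x$ admissible and $y$ canonical. In polynomial time, one can test whether a given $x$ is admissible, and find for a given $y$ some $k\in K$ such that $y+k_B$ is canonical.
\end{lemma}

\begin{proof}
Two solutions of $Mx^*=\beta$ differ by an element of $K$, so there are at most $|K_B|$ admissible vectors. There is one canonical vector per coset of $K_B$, so there are $m^{|B|}/|K_B|$ of them.

Admissibility is the solvability of a linear system, so Fact~\ref{fact:linear} applies. To find $k$, start from the system $Mk=0$ and go through the vertices $u\in B$ in order. For each $u$, add the equation $y_u+k_u=c$ with the least $c\in\{0,\dots,m-1\}$ that keeps the system solvable. Any solution of the final system will do.
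\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
We process the nodes bottom-up and store $T_t(x,y)$ only for admissible $x$ and canonical $y$. Any entry of a processed node can then be recovered in polynomial time. If $x$ is not admissible, the entry is zero. Otherwise, Lemma~\ref{lem:count} provides $k\in K$ with $y+k_B$ canonical, and Lemma~\ref{lem:shift} gives $T_t(x,y)$ from the stored value $T_t(x,y+k_B)$.

At a node $t$, we list the admissible vectors with $2^{|B|}$ tests and the canonical vectors with $m^{|B|}$ tests. For each of the at most $m^{|B|}\le m^{\tw+1}$ pairs, we evaluate Lemma~\ref{lem:recurrence}, which uses at most $2m$ entries of the children. At the root we read off $Z$.

All arithmetic is exact. We compute in $\ZZ[\omega][z]$, representing $\ZZ[\omega]$ by integer polynomials modulo the $m$-th cyclotomic polynomial. An entry is a sum of at most $2^{|G|}$ terms $z^s\omega^j$ with $s\le|G|$. It therefore has polynomial bit size, and each operation takes polynomial time.
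\end{proof}

\thmUpper*

\begin{proof}
Apply Theorem~\ref{thm:symmetric} to the system~\eqref{eq:system} and output the coefficients of $Z$.
\end{proof}

As $\beta$ is arbitrary, this also covers the version with shift vectors from~\cite{GSW}, and thus Lights Out from any starting position.

\section{Lower Bound for the Problem with Equations}\label{sec:equations}

An instance of \emph{$q$-CSP over $\ZZ_m$} has variables $1,\dots,n$ and a list of $\ell$ constraints. Constraint $j$ has a scope $X_j\subseteq[n]$ of size at most $q$ and a set $A_j\subseteq\ZZ_m^{X_j}$ of accepted tuples. We ask for an assignment in $\ZZ_m^n$ whose restriction to each $X_j$ lies in $A_j$. We may assume that no $A_j$ is empty. From now on, $\Oh(1)$ may depend on $q$. We include the short proof of the following known result.

\begin{lemma}[{Lampis~\cite[Theorem~3.1]{Lampis}}]\label{lem:csp}
Let $m\ge2$ and $0<\eps<1$. If, for every $q$, the problem $q$-CSP over $\ZZ_m$ can be solved in time $(m-\eps)^n\cdot(n+\ell)^{\Oh(1)}$, then SETH fails.
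\end{lemma}

\begin{proof}
Choose $d$ with $(m-\eps)^d<m^d/2$, and let $g=\lfloor\log_2 m^d\rfloor$. Then $(m-\eps)^d<2^g\le m^d$, so $(m-\eps)^d=(2-\delta)^g$ for some $0<\delta<1$. Split the $N$ variables of a $k$-CNF formula into $\lceil N/g\rceil$ groups of size at most $g$. Represent each group by $d$ variables over $\ZZ_m$, using a surjection from $\ZZ_m^d$ onto its truth assignments. Each clause becomes a constraint on at most $kd$ variables. As $n=d\lceil N/g\rceil$, we have $(m-\eps)^n=\Oh((2-\delta)^N)$, and $\delta$ does not depend on $k$.
\end{proof}

A \emph{link} is a triple $(i,j,j')$ such that $j<j'$ are two consecutive constraints among those whose scope contains $i$. The link \emph{passes} the indices $h$ with $j\le h\le j'$. We record two observations.
\begin{enumerate}
\item[(L1)] The instance is satisfiable if and only if there are tuples $\alpha_j\in A_j$, for $j\in[\ell]$, with $\alpha_j(i)=\alpha_{j'}(i)$ for every link $(i,j,j')$.
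\item[(L2)] At most $n+q$ links pass any index $h$: at most two for each variable in $X_h$, and at most one for each other variable.
\end{enumerate}

\begin{definition}[Boolean Systems]
A \emph{Boolean system} consists of a list of variables $x_1,\dots,x_N\in\{0,1\}$ and of equations $\sum_{i\in I}x_i\equiv r$ with $\emptyset\ne I\subseteq[N]$. Such an equation is \emph{open} at the positions $\min I,\dots,\max I$. The \emph{width} of the system is the largest number of equations open at one position.
\end{definition}

\begin{lemma}\label{lem:toSystem}
Let $m\ge3$ and fix $q$. An instance of $q$-CSP over $\ZZ_m$ with $n$ variables can be transformed in polynomial time into an equisatisfiable Boolean system of width $n+\Oh(1)$.
\end{lemma}

\begin{proof}
For each constraint $j$ we create a block of $\Oh(1)$ variables. For every $\alpha\in A_j$, it contains $c_{j,\alpha}^1,\dots,c_{j,\alpha}^{m-1}$ and $\bar c_{j,\alpha}$. For every pair of distinct $\alpha,\alpha'\in A_j$, it contains a slack variable $s_{j,\{\alpha,\alpha'\}}$. We write $c_{j,\alpha}=c^1_{j,\alpha}$ and add, for all these indices and all $r\in[m-1]$, the \emph{block equations}
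\[
 c^r_{j,\alpha}+\bar c_{j,\alpha}\equiv1,\qquad
 c_{j,\alpha}+c_{j,\alpha'}+s_{j,\{\alpha,\alpha'\}}\equiv1,\qquad
 \sum_{\alpha\in A_j}c_{j,\alpha}\equiv1 .
\]
As $m\ge3$, a sum of at most three bits is congruent to $1$ only if it equals $1$. So the first equations make all copies $c^r_{j,\alpha}$ equal to $c_{j,\alpha}$. The second allow $c_{j,\alpha}=1$ for at most one $\alpha$, and the third demands it for at least one. Thus a solution of the block equations picks one tuple $\alpha_j\in A_j$, and conversely every $\alpha_j\in A_j$ is picked by some solution.

For every link $(i,j,j')$ we add the equation
\[
 \sum_{\alpha\in A_j}\alpha(i)\cdot c_{j,\alpha}+\sum_{\alpha\in A_{j'}}(-\alpha(i))\cdot c_{j',\alpha}\equiv0 .
\]
Here a term $\lambda\cdot c$, with $\lambda$ reduced to $\{0,\dots,m-1\}$, stands for $c^1+\dots+c^\lambda$. We omit the equation if it contains no variable. It states that $\alpha_j(i)=\alpha_{j'}(i)$, so the reduction is correct by~(L1).

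We list the variables block by block. An equation that is open within block $h$ either is one of the $\Oh(1)$ equations of this block, or belongs to a link passing $h$. The bound on the width follows from~(L2).
\end{proof}

\section{Realizing Equations}\label{sec:realizing}

In this section $(\sigma,\rho)$ is difficult, that is, $m\ge3$ and $1\le b\le m-1$. Our goal is the following lemma.

\begin{restatable}{lemma}{lemToGraph}\label{lem:toGraph}
Given a Boolean system of width $p$, one can construct in polynomial time a graph $G$ and a path decomposition of $G$ of width $p+\Oh(1)$, such that $G$ has a $(\sigma,\rho)$-set if and only if the system has a solution.
\end{restatable}

\subsection{Two Gadgets}

A \emph{switch} is a copy of the Cartesian product of $K_{a+1}$ and $K_{b,b}$, with one vertex marked as its \emph{portal}. The two sides of $K_{b,b}$ split the switch into two halves. Every vertex has $a$ neighbors in its own half and $b$ neighbors in the other half. Hence both halves are $(\sigma,\rho)$-sets of the switch, and exactly one of them contains the portal.

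A \emph{tester} on a vertex set $U$ consists of a new $5$-cycle and one further new vertex $h$. All six vertices are adjacent to all of $U$, and they have no other edges apart from those of the cycle.

\begin{lemma}\label{lem:tester}
If a graph contains a tester on $U$, then each of its $(\sigma,\rho)$-sets $S$ satisfies $|S\cap U|\equiv b$.
\end{lemma}

\begin{proof}
Let $\kappa=|S\cap U|$ and suppose that $\kappa\not\equiv b$. Since $N(h)=U$, the vertex $h$ is selected and $\kappa\equiv a$. For a vertex $v$ of the cycle, let $d_v\in\{0,1,2\}$ be its number of selected neighbors on the cycle. Then $d_v\equiv0$ if $v$ is selected, and $d_v\equiv b-\kappa\not\equiv0$ otherwise. As $m\ge3$, this means that $d_v=0$ for the selected vertices, and that all unselected vertices share one positive value of $d_v$.

So $S$ meets the $5$-cycle in a maximal independent set, that is, in two non-adjacent vertices. But then the other three vertices have the values $1$, $1$, and $2$, a contradiction.
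\end{proof}

\subsection{Construction of the Graph}

\lemToGraph*

\begin{proof}
We build $G$ in three steps.
\begin{itemize}
\item For each variable $x_i$, add a switch with portal $v_i$.
\item Add $m-1$ further switches, and call their portals \emph{anchors}. Put a tester on every set of $b$ anchors, and fix one such set $C$.
\item For each equation $e$, say $\sum_{i\in I}x_i\equiv r$, add three vertices $w_e,u_e,u'_e$. Join $w_e$ to all $v_i$ with $i\in I$, to exactly $(b-r)\bmod m$ anchors, and to $u_e$. Join $u_e$ and $u'_e$ to all of $C$. Put a tester on $C\cup\{u_e,u'_e\}$.
\end{itemize}

\subparagraph*{From Solutions to $(\sigma,\rho)$-Sets.}
Let $x$ solve the system. Select one half of each switch, such that all anchors are selected and $v_i$ is selected exactly if $x_i=1$. Select nothing else. A vertex of a switch has no selected neighbor outside its switch, so its condition holds. All other vertices are unselected. Each tester vertex, each $u_e$, and each $u'_e$ has exactly $b$ selected neighbors. The number of selected neighbors of $w_e$ is congruent to $\sum_{i\in I}x_i+b-r\equiv b$.

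\subparagraph*{From $(\sigma,\rho)$-Sets to Solutions.}
Let $S$ be a $(\sigma,\rho)$-set, and set $x_i=1$ exactly if $v_i\in S$. By Lemma~\ref{lem:tester} and $b<m$, every set of $b$ anchors is contained in $S$. As $b\ge1$, all anchors are selected.

Now fix an equation $e$. Its tester gives $|S\cap\{u_e,u'_e\}|\equiv0$, so $u_e,u'_e\notin S$ because $m\ge3$. Thus the numbers of selected neighbors of $u_e$ and $u'_e$ are both congruent to $b$. Their neighborhoods differ exactly in $w_e$, so $w_e\notin S$. The condition at $w_e$ now reads $\sum_{i\in I}x_i+b-r\equiv b$, which is the equation $e$.

\subparagraph*{Low Pathwidth.}
The switches of the anchors and the testers on sets of anchors have $\Oh(1)$ vertices in total, and we put them into every bag. For $i=1,\dots,N$, bag $i$ also contains the switch of $x_i$ and the vertices $w_e$ of all equations open at $i$. For each equation $e$, we insert directly after bag $\min I$ a copy of that bag, enlarged by $u_e$, $u'_e$, and their tester. Every edge lies in a bag, every vertex occupies an interval of bags, and each bag has $p+\Oh(1)$ vertices.
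\end{proof}

\thmLower*

\begin{proof}
For any $q$, Lemmas~\ref{lem:toSystem} and~\ref{lem:toGraph} turn a $q$-CSP instance over $\ZZ_m$ with $n$ variables into an equivalent instance of \srDomSet{} with a path decomposition of width $n+\Oh(1)$. The assumed algorithm thus solves $q$-CSP in time $(m-\eps)^n\cdot(n+\ell)^{\Oh(1)}$, and Lemma~\ref{lem:csp} applies.
\end{proof}

\section{Lights Out, Once More!}\label{sec:lights}

Now let $m=2$ and $b=1$. Recall that $a=0$ for \ReflAllOff{} and $a=1$ for \AllOff.

\thmLights*

\begin{proof}
Take an instance of $q$-CSP over $\ZZ_2$, and fix a reference tuple $\gamma_j\in A_j$ for each $j\in[\ell]$. We build a graph $G$ as follows.
\begin{itemize}
\item For each $j$, add a gadget with one \emph{choice vertex} $c_{j,\alpha}$ for each $\alpha\in A_j$. If $a=0$, these vertices form a clique. If $a=1$, they are the leaves of a star with a new center $h_j$.
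\item Add a path $p_1,\dots,p_{3+a}$.
\item For each link $(i,j,j')$, add a \emph{link vertex}. Join it to every $c_{j,\alpha}$ with $\alpha(i)\ne\gamma_j(i)$ and to every $c_{j',\alpha}$ with $\alpha(i)\ne\gamma_{j'}(i)$. If $\gamma_j(i)=\gamma_{j'}(i)$, also join it to $p_2$.
\end{itemize}
Set $s=(1+a)(\ell+1)$. Call a set \emph{standard} if it consists of one choice vertex $c_{j,\alpha_j}$ for each $j$, the vertex $p_2$, and, if $a=1$, the vertex $p_3$ and all centers $h_j$. A standard set has size $s$.

We claim that every solution of size at most $s$ is standard. Note that $c_{j,\gamma_j}$ is adjacent to no link vertex. If $a=0$, the condition at $c_{j,\gamma_j}$ forces a selected choice vertex in gadget $j$. The conditions at $p_1$ and $p_3$ force $p_2$, or else both $p_1$ and $p_3$. If $a=1$, the condition at $c_{j,\gamma_j}$ forces $h_j$, and the condition at $h_j$ forces a choice vertex. The conditions at $p_1$ and $p_4$ force $p_2$ and $p_3$. In both cases the budget $s$ leaves room for nothing else, which proves the claim.

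Now consider any standard set. Every vertex other than a link vertex has exactly one selected vertex in its closed neighborhood (if $a=0$) or open neighborhood (if $a=1$). The vertex of a link $(i,j,j')$ is unselected, and modulo $2$ its number of selected neighbors is
\[
 \bigl(\alpha_j(i)+\gamma_j(i)\bigr)+\bigl(\alpha_{j'}(i)+\gamma_{j'}(i)\bigr)+\bigl(1+\gamma_j(i)+\gamma_{j'}(i)\bigr)
 \equiv 1+\alpha_j(i)+\alpha_{j'}(i).
\]
This is odd exactly if $\alpha_j(i)=\alpha_{j'}(i)$. By (L1), the instance is satisfiable if and only if $G$ has a solution of size at most $s$, or equivalently of size exactly $s$.

For $j=1,\dots,\ell$, let bag $j$ contain gadget $j$, the path, and the vertices of all links passing~$j$. By (L2), this is a path decomposition of width $n+\Oh(1)$. Lemma~\ref{lem:csp} finishes the proof.
\end{proof}

\begin{remark}\label{rem:pwseth}
Both reductions preserve pathwidth up to an additive constant. Suppose that the primal graph of the CSP instance comes with a path decomposition of width $p$. Assign each constraint to a bag containing its scope, and sort the constraints by these bags. If a link passes $h$, its variable lies in the bag of constraint $h$. So (L2) holds with $p+1$ in place of $n$, and the constructed graphs have pathwidth at most $p+\Oh(1)$.

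The Primal Pathwidth SETH of Lampis~\cite{LampisPW}, which is implied by SETH, rules out time $(2-\eps)^p$ for $3$-SAT, up to polynomial factors. Lampis shows that it also rules out time $(m-\eps)^p$ for $2$-CSP with any domain size $m\ge3$. Hence Main Theorems~\ref{thm:lower} and~\ref{thm:lights} hold under this hypothesis as well.
\end{remark}

\end{document}
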